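# Dirac zero modes: a dimension-free gap in even dimensions and stability in odd dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank and Loss proved that a vector potential on $\mathbb R^d$ supporting a Dirac zero mode satisfies $\|A\|_d^2\ge\frac d{d-2}S_d$, with equality possible only for odd $d$. We improve this in every dimension. For even $d$ we multiply the constant by $1+c/d$, with $c>0$ universal, and we construct zero modes showing that the order $1/d$ is optimal. For odd $d$ we add a remainder term with optimal exponent and a dimension-free constant. We also give explicit improved constants for every even $d$, for example $\frac94S_4$ in place of $2S_4$.

## 1. Known results and new results

Let $d\ge3$ and $N=2^{\lfloor d/2\rfloor}$. Let $\gamma_1,\dots,\gamma_d$ be Hermitian $N\times N$ matrices with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$. Put $\gamma(z)=\sum z_j\gamma_j$ and $D=\sum\gamma_j\partial_j$. We say that $A\in L^d(\mathbb R^d,\mathbb R^d)$ *supports a zero mode* if
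$$D\psi=i\gamma(A)\psi \tag{1}$$
has a distributional solution $0\ne\psi\in L^p(\mathbb R^d,\mathbb C^N)$ for some $\frac d{d-1}<p<\infty$. Let $S_d=\frac{d(d-2)}4|\mathbb S^d|^{2/d}$ be the sharp Sobolev constant.

### Known results

Frank and Loss [FL] proved that every such $A$ satisfies
$$\|A\|_d^2\ge\frac d{d-2}S_d,\qquad\text{equivalently}\qquad\int|A|^d\,dx\ge\mathcal E_d:=\Big(\frac d2\Big)^d|\mathbb S^d|. \tag{2}$$
They showed that equality holds exactly for the fields of Loss–Yau [LY] and Dunne–Min [DM]. These form the set $\mathcal M_d$ of all $b^{-1}A_J((x-x_0)/b)$ with $b>0$ and $x_0\in\mathbb R^d$, where
$$A_J(x)=d\,\frac{(1-|x|^2)w+2(w\cdot x)x+2Mx}{(1+|x|^2)^2},\qquad J=\begin{pmatrix}M&w\\-w^T&0\end{pmatrix},$$
and $J$ is a skew-symmetric orthogonal matrix of size $d+1$. For even $d$ the set $\mathcal M_d$ is empty.

Later work went in three directions.

* Reuß [R] and Wang–Zhang [WZ1] extended (2) to spin manifolds. Julio-Batalla [JB] obtained a version for Riemannian products of closed manifolds, which does not cover the sphere.
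* Wang–Zhang [WZ2, WZ3] proved a lower bound for the different quantity $\|\mathrm dA\|_{d/2}$. It too is attained exactly in odd dimensions.
* The best constant in the Dirac–Sobolev inequality turned out to be too small even to recover (2) [WZ4, BM, S]. The paper [WZ4] also studies stability for spinorial Sobolev inequalities, which involve no vector potential.

To my knowledge, (2) has remained the best lower bound for $\|A\|_d$ in every even dimension, and no remainder term was known in odd dimensions.

### New results

Write $F(A)=|A|^{d/2-1}A$, so that $\int|F(A)|^2=\int|A|^d$.

**Theorem 1.** *There is a constant $c\in(0,1]$, independent of $d$, such that the following holds whenever $A$ supports a zero mode.*

*(a) If $d\ge4$ is even, then $\int|A|^d\,dx\ge(1+c)\,\mathcal E_d$. In particular,*
$$\|A\|_d^2\ge\Big(1+\frac cd\Big)\frac d{d-2}S_d .$$

*(b) If $d\ge3$ is odd, then*
$$\int|A|^d\,dx\ge\mathcal E_d+c\inf_{A_*\in\mathcal M_d}\int|F(A)-F(A_*)|^2\,dx .$$

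The exponent in (b) is optimal, as shown at the end of Section 4. Part (a) is optimal up to the value of $c$, by the next result.

**Theorem 2.** *For every even $d\ge4$ there is an explicit $A$ supporting a zero mode with*
$$\int|A|^d\,dx=\Big(\frac d{d-1}\Big)^{d-1}\vartheta_d\,\mathcal E_d,$$
*where $\vartheta_d=1$ if $4\mid d$, and $\vartheta_d\le1+\frac{49}{16(d+1)}$ otherwise.*

Let $\mu_d$ be the infimum of $\mathcal E_d^{-1}\int|A|^d$ over all $A$ supporting a zero mode. Then $\mu_d=1$ for odd $d$, whereas
$$1+c\le\mu_d<4\quad\text{for all even }d\ge4,\qquad\limsup_{d\to\infty}\mu_d\le e .$$

The constant $c$ is effective, but I have not computed it. The following bounds are explicit, and their proof is independent of Theorem 1.

**Theorem 3.** *If $A$ supports a zero mode, then*
$$\|A\|_d^2\ge\Big(\frac{d-1}{d-2}\Big)^2S_d\quad(d=4,6),\qquad\|A\|_d^2\ge\Big(1+\frac1{35\,d^{5/2}}\Big)\frac d{d-2}S_d\quad(d\ge8\text{ even}).$$

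For $d=4$, the infimum of $\|A\|_4^2/S_4$ therefore lies between $9/4$ and $16/\sqrt{27}\approx3.08$. The exact value of $\mu_d$ for even $d$ is not determined here.

**Method.** A nearly optimal zero mode produces a nearly constant spinor on $\mathbb S^d$. We show that the associated skew matrix of size $d+1$ is nearly orthogonal, with error bounds independent of $d$ (Proposition 7). This is impossible when $d+1$ is odd.

The two main outside inputs are the integral identity of [FL] and the following theorem of Dolbeault, Esteban, Figalli, Frank and Loss [DEFFL, Theorem 1.1]. There is a universal $\beta>0$ such that, for all $d\ge3$ and all real $f\in\dot H^1(\mathbb R^d)$,
$$\|\nabla f\|_2^2-S_d\|f\|_q^2\ge\frac\beta d\inf_g\|\nabla(f-g)\|_2^2,\qquad q:=\frac{2d}{d-2}. \tag{3}$$
Here $g$ runs over the multiples, translates and dilates of $(1+|x|^2)^{-(d-2)/2}$. Both (3) and the two-form of a spinor were used for the magnetic field problem in [WZ3].

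## 2. The Frank–Loss inequality with its remainder

Inner products are antilinear in the first slot. For a matrix, $|M|$ is the Hilbert–Schmidt norm. The notation $X\lesssim Y$ means $X\le CY$ with $C$ **independent of $d$** and of all other data.

For complex $z$ we have $\|\gamma(z)\|\le|\operatorname{Re}z|+|\operatorname{Im}z|$. This gives the first of the following bounds, and the second follows by duality:
$$\|\gamma(z)\|\le\sqrt2\,|z|,\qquad\sum_j|\langle\xi,\gamma_j\eta\rangle|^2\le2|\xi|^2|\eta|^2. \tag{4}$$
They hold for any family of Hermitian Clifford matrices.

Let $\psi$ be a zero mode. By [FL, §§1, 3], $\psi\in\dot H^1\cap L^{2d/(d-1)}$. Put $u=|\psi|^{(d-2)/(d-1)}\in L^q$. On $\{\psi\ne0\}$ define
$$\phi=\frac\psi{|\psi|},\qquad k=\frac{\nabla|\psi|}{(d-1)|\psi|},\qquad\zeta_j=\partial_j\phi+\tfrac12[\gamma_j,\gamma(k)]\phi,$$
$$v_j=i\gamma_j\gamma(A)\phi,\qquad P_j=\zeta_j-\tfrac1dv_j .$$
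Integrals involving these quantities are taken over $\{\psi\neq0\}$. We have
$$\partial_j\psi=|\psi|(\zeta_j+Y_j\phi),\qquad Y_j:=d\,k_j-\gamma_j\gamma(k)=(d-2)k_j+\gamma(k)\gamma_j, \tag{5}$$
and $\sum\gamma_jY_j=0$. Together with (1) and $|\phi|=1$, this gives
$$\sum_j\gamma_j\zeta_j=i\gamma(A)\phi,\qquad\sum_j\gamma_jP_j=0,\qquad\operatorname{Re}\langle\phi,\zeta_j\rangle=0,\qquad|P|^2=|\zeta|^2-\tfrac1d|A|^2. \tag{6}$$

**Lemma 4 (Frank–Loss).** *We have $u\in\dot H^1$, with $\nabla u=(d-2)uk$ on $\{\psi\ne0\}$, and*
$$\int|A|^2u^2\ge\frac d{d-2}\int|\nabla u|^2+\frac d{d-1}\int u^2|P|^2. \tag{7}$$
*Moreover, $u|\nabla\psi|/|\psi|\in L^2$.*

*Proof.* Let $|\psi|_\epsilon=(|\psi|^2+\epsilon^2)^{1/2}$. The identity [FL, Proposition 7] and the bound $|\psi|\le|\psi|_\epsilon$ give
$$\int\sum_j\Big|\big(\partial_j-\tfrac1d\gamma_jD\big)\frac{\psi}{|\psi|_\epsilon^{d/(d-1)}}\Big|^2|\psi|_\epsilon^2+\frac{d-1}{d-2}\int\Big|\nabla|\psi|_\epsilon^{\frac{d-2}{d-1}}\Big|^2\le\frac{d-1}d\int\frac{|D\psi|^2}{|\psi|_\epsilon^{2/(d-1)}} .$$
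The right side is at most $\frac{d-1}d\int|A|^2u^2<\infty$.

Let $\epsilon\to0$. By (5), the first integrand tends to $u^2|P|^2$ on $\{\psi\ne0\}$. The gradient in the second integral tends to $(d-2)uk\,\mathbf 1_{\psi\ne0}$ with increasing modulus, hence in $L^2$. Thus $u\in\dot H^1$, and Fatou's lemma gives (7). The last assertion follows from (5) and (7). ∎

## 3. A dimension-free rigidity statement on the sphere

On $\mathbb C^{2N}$ consider the $d+1$ Hermitian Clifford matrices
$$\Gamma_j=\begin{pmatrix}0&\gamma_j\\\gamma_j&0\end{pmatrix}\quad(j\le d),\qquad\Gamma_{d+1}=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
and put $\Gamma(z)=\sum z_a\Gamma_a$.

### 3.1 An algebraic estimate

A unit vector $\kappa\in\mathbb C^{2N}$ defines a real skew matrix $\Omega$ of size $d+1$ by
$$\langle\Gamma(x)\kappa,\Gamma(x')\kappa\rangle=x\cdot x'+i\,\Omega x\cdot x'\qquad(x,x'\in\mathbb R^{d+1}).$$
Put $T=1-\Omega^T\Omega$ and $\tau=\operatorname{tr}T$. Expanding the square gives
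$$|\Gamma(x+ix')\kappa|^2=|x'-\Omega x|^2+x\cdot Tx. \tag{8}$$
Taking $x'=\Omega x$ shows that $0\le T\le1$ and $\|\Omega\|\le1$.

The next lemma is a variant of the familiar bound on quadratic fermionic operators by the number operator.

**Lemma 5.** *For $v\perp\kappa$, the skew matrix $\Theta(v)_{ab}=\langle\kappa,\Gamma_a\Gamma_bv\rangle$ satisfies $|\Theta(v)|^2\le(2\tau+8)|v|^2$.*

*Proof.* Let $m$ be the maximum of $|\Theta(v)|$ over unit vectors $v\perp\kappa$. Fix a maximizer $v$ and put $\Theta=\Theta(v)$.

Let $\xi_a=\Gamma(e_a+i\Omega e_a)\kappa$. By (8), $\sum|\xi_a|^2=\tau$. For any unit $v'\perp\kappa$ and $\Theta'=\Theta(v')$ we have $((1+i\Omega)\Theta')_{ab}=\langle\xi_a,\Gamma_bv'\rangle$. Hence $|(1+i\Omega)\Theta'|\le\sqrt{2\tau}$ by (4), and likewise for $\Theta$. Since $\Omega$ is skew,
$$2\operatorname{tr}(\Theta^T\Theta')=\operatorname{tr}\big(((1+i\Omega)\Theta)^T\Theta'\big)+\operatorname{tr}\big(\Theta^T(1+i\Omega)\Theta'\big).$$
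Therefore $|\operatorname{tr}(\Theta^T\Theta')|\le\sqrt{2\tau}\,m$.

For a complex skew matrix $M$ put $Q_M=\sum M_{ab}\Gamma_a\Gamma_b$. The Clifford relations give
$$Q_M^*=-Q_{\bar M},\qquad[Q_M,Q_{M'}]=4Q_{[M,M']},\qquad\langle\kappa,Q_M\kappa\rangle=i\operatorname{tr}(M\Omega).$$
Let $Q=Q_\Theta$. Then $\langle Q\kappa,v\rangle=-m^2$, $\langle Q^*\kappa,v'\rangle=\operatorname{tr}(\Theta^T\Theta')$, and $|\langle\kappa,[Q^*,Q]\kappa\rangle|\le8m^2$. Writing $\perp$ for the component orthogonal to $\kappa$, we conclude that
$$m^4\le|(Q\kappa)^\perp|^2=|(Q^*\kappa)^\perp|^2+\langle\kappa,[Q^*,Q]\kappa\rangle\le2\tau m^2+8m^2.\qquad∎$$

### 3.2 Two inequalities on the sphere

Let $\mathbb E$ denote the average over $y\in\mathbb S^d\subset\mathbb R^{d+1}$. All norms on the sphere use this probability measure. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product.

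Let $\nabla_a$, $1\le a\le d+1$, be the Cartesian components of the tangential gradient, and put $\mathcal D=\sum\Gamma_a\nabla_a$. We use the standard facts
$$\nabla_ay_b=\delta_{ab}-y_ay_b,\qquad\mathbb E\nabla_af=d\,\mathbb E(y_af),\qquad d\,\|f-\mathbb Ef\|^2\le\|\nabla f\|^2. \tag{9}$$

**Lemma 6.** *Let $t(y)=y\cdot Ty$. For scalar or vector valued $f\in H^1$,*
$$\tfrac d2\|t^{1/2}f\|^2\le\tau\|f\|^2+\tfrac2d\|\nabla f\|^2,\qquad\tau\|f\|^2\le2d\,\|t^{1/2}f\|^2+\tfrac2d\|\nabla f\|^2. \tag{10}$$
*For $V\in H^1(\mathbb S^d,\mathbb C^{d+1})$,*
$$\Big\|\sum_b(d\,y_b-\nabla_b)V_b\Big\|^2\le d\,\|V\|^2+2\|\nabla V\|^2. \tag{11}$$

*Proof.* Apply the second formula in (9) to $(Ty)_a|f|^2$ and sum over $a$:
$$(d+1)\|t^{1/2}f\|^2-\tau\|f\|^2=\mathbb E\,(Ty\cdot\nabla|f|^2).$$
Since $|Ty|^2\le t$, the right side has modulus at most $\frac d2\|t^{1/2}f\|^2+\frac2d\|\nabla f\|^2$. This proves (10).

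Let $S$ be the sum in (11), so that $(g,S)=(\nabla g,V)$ for smooth $g$. Let a superscript $(\ell)$ denote the component in spherical harmonics of degree $\ell$, and put $\lambda_\ell=\ell(\ell+d-1)$. The operator $\nabla_b$ maps degree $\ell$ into degrees $\ell\pm1$. Taking $g=S^{(\ell)}$ therefore gives
$$\|S^{(\ell)}\|^2\le\lambda_\ell\big(\|V^{(\ell-1)}\|^2+\|V^{(\ell+1)}\|^2\big).$$
Sum over $\ell$, using $\lambda_1=d$ and $\lambda_{\ell+1}+\lambda_{\ell-1}=2\lambda_\ell+2$ for $\ell\ge1$. ∎

### 3.3 Rigidity

**Proposition 7.** *There is a universal $\varepsilon_0>0$ with the following property. Let $n$ be a measurable unit tangent field on $\mathbb S^d$. Suppose that $\Psi\in H^1(\mathbb S^d,\mathbb C^{2N})$ satisfies, for some $\varepsilon\le\varepsilon_0$,*
$$\|\Psi\|=1,\qquad\|\nabla\Psi\|+\|\mathcal D\Psi\|\le\varepsilon\sqrt d,\qquad\|\Gamma(y+in)\Psi\|\le\varepsilon/\sqrt d .$$
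*Then $d$ is odd, and $\|n-Jy\|\lesssim\varepsilon$ for some skew-symmetric orthogonal matrix $J$.*

*Proof.* Let $\kappa$ be a unit eigenvector for the largest eigenvalue of the matrix $\mathbb E\,\Psi\Psi^*$, and let $\Omega,T,\tau,t$ be associated with $\kappa$. Write $\Psi=f\kappa+R$, with $R\perp\kappa$ pointwise. The eigenvector equation says that
$$\mathbb E(\bar fR)=0. \tag{12}$$
Also $\|f\|^2\ge|\mathbb E\Psi|^2\ge1-\varepsilon^2$, by (9). Using (4) for the last bound, we obtain
$$\|R\|\le\varepsilon,\qquad\|\nabla f\|,\ \|\nabla R\|\le\varepsilon\sqrt d,\qquad\|\mathcal DR\|\lesssim\varepsilon\sqrt d. \tag{13}$$

Put $z=y+in$, $w=n-\Omega y$ and $X=\|f\,\Gamma(z)\kappa\|$. By (8),
$$X^2=\|fw\|^2+\|t^{1/2}f\|^2 .$$
Since $n$ is a unit tangent field, $\Gamma(z)^2=0$. Moreover $\Gamma(z)=2\Gamma(y)-\Gamma(z)^*$. Hence
$$X^2=(f\Gamma(z)\kappa,\Gamma(z)\Psi)-2(f\Gamma(z)\kappa,\Gamma(y)R).$$
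Let $U=f\,\Gamma(y+i\Omega y)\kappa$, so that $\|U\|=\|t^{1/2}f\|\le X$. Then
$$X^2\le\frac{\varepsilon X}{\sqrt d}+2|I_1|+2|I_2|,\qquad I_1=(U,\Gamma(y)R),\quad I_2=(f\Gamma(w)\kappa,\Gamma(y)R). \tag{14}$$

*Estimate of $I_1$.* By (9), $d\,I_1=(\mathcal DU,R)+(U,\mathcal DR)$, and
$$\mathcal DU=\Gamma(\nabla f)\Gamma(y+i\Omega y)\kappa+f\kappa_1-\Gamma(y)U,\qquad\kappa_1:=\sum_a\Gamma_a\Gamma(e_a+i\Omega e_a)\kappa .$$
The vector $\kappa_1$ is constant, so $(f\kappa_1,R)=0$ by (12). By (10) and (13), $d\,\|t^{1/2}R\|^2\lesssim\varepsilon^2(1+\tau)$. Therefore
$$(d+1)|I_1|\le\sqrt2\,\|\nabla f\|\,\|t^{1/2}R\|+X\|\mathcal DR\|\lesssim\varepsilon^2\sqrt{1+\tau}+\varepsilon\sqrt d\,X .$$

*Estimate of $I_2$.* Let $\Theta=\Theta(R(y))$. Then $I_2=\mathbb E(\bar f\,w\cdot\Theta y)$, so $|I_2|\le X\|\Theta y\|$. Moreover,
$$d\,(\Theta y)_a=\sum_b(d\,y_b-\nabla_b)\Theta_{ab}+\langle\kappa,\Gamma_a\mathcal DR\rangle .$$
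Apply (11) to each row of $\Theta$, Lemma 5 to $R$ and its derivatives, and (4) to the last term. This gives
$$d^2\|\Theta y\|^2\lesssim(1+\tau)\big(d\,\|R\|^2+\|\nabla R\|^2\big)+\|\mathcal DR\|^2\lesssim(1+\tau)\varepsilon^2d .$$

*Conclusion.* Inserting both estimates into (14) gives
$$d\,X^2\lesssim\varepsilon\sqrt{1+\tau}\,\sqrt d\,X+\varepsilon^2\sqrt{1+\tau}.$$
Hence $d\,X^2\lesssim\varepsilon^2(1+\tau)$. The second inequality in (10) now yields
$$(1-\varepsilon^2)\tau\le2d\,X^2+2\varepsilon^2\lesssim\varepsilon^2(1+\tau).$$
For a small universal $\varepsilon_0$ it follows that $\tau\lesssim\varepsilon^2$ and $\tau<1$. Thus $\Omega$ is invertible. A skew matrix of odd size is singular, so $d$ is odd.

Each singular value $s$ of $\Omega$ satisfies $0\le1-s\le\tau$. Hence $J=\Omega(\Omega^T\Omega)^{-1/2}$ is skew and orthogonal, and $|\Omega y-Jy|\le\tau$. By (9) and (13), $\||f|-1\|\lesssim\varepsilon$. Since $|w|\le2$,
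$$\|n-Jy\|\le\|fw\|+2\||f|-1\|+\tau\lesssim\varepsilon.\qquad∎$$

## 4. Proof of Theorem 1

Assume that $\int|A|^d\le(1+\delta)\mathcal E_d$ with $0<\delta\le\delta_0$, where $\delta_0\le1$ is a small universal constant. We will show that $d$ is odd and that
$$\inf_{A_*\in\mathcal M_d}\int|F(A)-F(A_*)|^2\lesssim\delta\,\mathcal E_d. \tag{15}$$

### Step 1. Transfer to the sphere

Put $e=e_{d+1}$ and $\lambda=2/(1+|x|^2)$. The map $y=\lambda(x+e)-e$ is inverse stereographic projection, and $\hat e_j=\lambda^{-1}\partial_jy$ is an orthonormal tangent frame. Define on $\mathbb S^d$
$$\hat u=\lambda^{-(d-2)/2}u,\qquad\lambda^{-1}\sum_jA_j\hat e_j=\frac d2\,\rho\,n .$$
Here $\rho\ge0$ and $n$ is a unit tangent field; take $n=\hat e_1$ where $A=0$.

The matrix $\mathcal U=\Gamma(x+e)/|x+e|$ is a unitary involution. The Clifford relations give
$$\Gamma(y)\,\mathcal U=\mathcal U\,\Gamma(e),\qquad\Gamma(\hat e_j)\,\mathcal U=-\mathcal U\,\Gamma_j,\qquad\mathcal U\,\partial_j\mathcal U=\tfrac\lambda2\Gamma(e)\Gamma_j+\tfrac14[\Gamma_j,\Gamma(\nabla_x\log\lambda)].$$
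Put $\hat\phi=\mathcal U\binom\phi0$ and $\hat P_j=\lambda^{-1}\mathcal U\binom{P_j}0$. Then $\Gamma(y)\hat\phi=\hat\phi$ and $\sum\Gamma(\hat e_j)\hat P_j=0$.

Let $\hat\partial_j=\lambda^{-1}\partial_j$ be the derivative along $\hat e_j$. Since $k=\frac12\nabla_x\log\lambda+\frac1{d-2}\nabla_x\log\hat u$, the definitions of $\zeta_j$ and $P_j$ give
$$\hat\partial_j\hat\phi=\tfrac12\Gamma(\hat e_j)\Gamma(y+i\rho n)\hat\phi+\hat P_j-\frac{[\Gamma(\hat e_j),\Gamma(\nabla\hat u)]\,\hat\phi}{2(d-2)\hat u}. \tag{16}$$

For the rest of the proof we drop the hats on $u,\phi,P$. We normalize $\psi$ so that $\mathbb Eu^q=1$. Our assumption reads $\mathbb E\rho^d\le1+\delta$.

Put $\mathcal Q(f)=\|f\|^2+\frac4{d(d-2)}\|\nabla f\|^2$. Under the transfer, the Dirichlet integral on $\mathbb R^d$ becomes $\frac{d(d-2)}4|\mathbb S^d|\,\mathcal Q$, and Sobolev's inequality becomes $\mathcal Q(f)\ge\|f\|_q^2$. By (7) and Young's inequality,
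$$1\le\mathcal Q(u)\le\mathcal Q(u)+\frac4{d^2}\|uP\|^2\le\mathbb E\rho^2u^2\le\mathbb E\Big(\frac2d\rho^d+\frac{d-2}du^q\Big)\le1+\frac{2\delta}d. \tag{17}$$
In particular, $\|uP\|^2\le\delta d/2$.

### Step 2. Scalar estimates

By (3) and (17), we may translate and dilate the original pair $(A,\psi)$ so that $\mathcal Q(u-b)\lesssim\delta$ for some constant $b$. Since $u\ge0$, we may take $b\ge0$. Then $|1-b|\le\|u-b\|_q$, so
$$\|u-1\|_q^2\lesssim\delta. \tag{18}$$
We choose $\delta_0$ so that $\|u-1\|_q\le\frac12$. We claim that
$$\|\mathbf 1_{u<2}\nabla u\|^2\lesssim\delta d,\qquad\|\mathbf 1_{u<2}\,u(\rho-1)\|^2\lesssim\frac\delta d,\qquad\|\rho^{d/2}-1\|^2\lesssim\delta. \tag{19}$$
We will use $2<q\le6$, $q-2\le12/d$, and the elementary bound
$$s\,|s^\sigma-1|\lesssim\sigma|s-1|\qquad(0\le s\le2,\ 0<\sigma\le4). \tag{20}$$

*First estimate.* Let $g=1+(u-2)_+$ and $h(s)=\frac2q(s^q-1)-(s^2-1)$. Subtract Sobolev's inequality for $g$ from $\mathcal Q(u)\le1+2\delta/d$. The result is
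$$\frac4{d(d-2)}\|\mathbf 1_{u<2}\nabla u\|^2\le\frac{2\delta}d+\mathbb E\big[h(u)-h(g)\big]+h(\|g\|_q).$$
We have $h(1)=0$ and $h'(s)=2s(s^{q-2}-1)$. By (20), $h(s)\lesssim(s-1)^2/d$ on $[0,2]$. For $s\ge2$,
$$h(s)-h(s-1)\le h'(s)\le2(q-2)s^{q-1}\log s\lesssim(s-1)^q/d .$$
Finally, $1\le\|g\|_q\le1+\|u-1\|_q$. So by (18) the right side above is $\lesssim\delta/d$, which proves the first estimate.

*Second and third estimates.* For $s\ge0$,
$$\frac2d(s^d-1)-(s^2-1)\ge\max\Big\{\frac13(s-1)^2,\ \frac1d(s^{d/2}-1)^2\Big\}.$$
The first bound holds because $(s^d-1)/d$ is nondecreasing in $d$, and for $d=3$ the left side equals $\frac13(s-1)^2(2s+1)$. The second is the weighted AM–GM inequality $\frac1ds^d+\frac2ds^{d/2}+\frac{d-3}d\ge s^2$.

Put $s=\rho u^{-2/(d-2)}$ and multiply by $u^q$; the resulting inequalities extend to $u=0$. The left side becomes the pointwise deficit in Young's inequality. Its mean is at most $2\delta/d$, by (17). Thus
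$$\|u(\rho-u^{2/(d-2)})\|^2\le6\delta/d,\qquad\|\rho^{d/2}-u^{q/2}\|^2\le2\delta .$$
The rest of (19) follows from (18), (20) and $|u^{q/2}-1|^2\lesssim|u-1|^2+|u-1|^q$.

### Step 3. A truncated spinor

Let $\theta=(1-|u-1|)_+$ and $\Phi=\theta\phi$, with $\Phi=0$ where $u=0$. Then
$$0\le\theta\le u\mathbf 1_{u<2},\qquad|\nabla\theta|\le\mathbf 1_{u<2}|\nabla u|,\qquad\Gamma(y)\Phi=\Phi,\qquad\|\Phi\|\ge\tfrac12 .$$
By (16),
$$\hat\partial_j\Phi=\tfrac12\Gamma(\hat e_j)\Gamma(y+i\rho n)\Phi+\theta P_j+Z_j,\qquad Z_j=(\hat\partial_j\theta)\phi-\frac{\theta\,[\Gamma(\hat e_j),\Gamma(\nabla u)]\phi}{2(d-2)u}.$$
Both $(\sum|Z_j|^2)^{1/2}$ and $|\sum\Gamma(\hat e_j)Z_j|$ are at most $(1+\frac{d-1}{d-2})\mathbf 1_{u<2}|\nabla u|\le3\cdot\mathbf 1_{u<2}|\nabla u|$.

To justify the formula across $\{u=0\}$, replace $\theta$ by $(\theta-\epsilon)_+$, apply the chain rule, and let $\epsilon\to0$ by dominated convergence. The pole of the projection is removable, because $\Phi$ is bounded and points have zero capacity. Thus $\Phi\in H^1(\mathbb S^d)$.

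We have $\mathcal D=\sum\Gamma(\hat e_j)\hat\partial_j$ and, pointwise,
$$|\nabla\Phi|^2-\tfrac1d|\mathcal D\Phi|^2=\min_{\eta\in\mathbb C^{2N}}\sum_j|\hat\partial_j\Phi-\Gamma(\hat e_j)\eta|^2 .$$
Hence (17) and (19) give
$$\|\nabla\Phi\|^2-\tfrac1d\|\mathcal D\Phi\|^2\lesssim\delta d,\qquad\big\|\tfrac2d\mathcal D\Phi-\Gamma(y+in)\Phi\big\|^2\lesssim\delta/d. \tag{21}$$

### Step 4. Spectral projection

The operator
$$\Lambda=-\Gamma(y)\mathcal D=-\sum_{a<b}\Gamma_a\Gamma_b(y_a\nabla_b-y_b\nabla_a)$$
is symmetric and preserves the spherical harmonics of each degree. It satisfies the standard identities
$$\Lambda\Gamma(y)=-\Gamma(y)(\Lambda+d),\qquad\Lambda(\Lambda+d-1)=-\Delta_{\mathbb S^d}.$$
The first follows from (9). The second is $(\sum\Gamma_a\partial_a)^2=\Delta$ in polar coordinates on $\mathbb R^{d+1}$.

Thus $\Lambda=0$ on constants, and in degree $\ell\ge1$ its eigenvalues belong to $\{\ell,\,1-d-\ell\}$. Consequently $K=\Lambda+d/2$ is invertible and anticommutes with $\Gamma(y)$, and $\Lambda\ge0$ on the positive spectral subspace of $K$.

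Define $\Psi=2\cdot\mathbf 1_{K>0}\Phi\in H^1$. Multiplication by $\Gamma(y)$ exchanges the two spectral subspaces and fixes $\Phi$. Therefore
$$\Phi=\tfrac12(1+\Gamma(y))\Psi,\qquad\|\Psi\|^2=2\|\Phi\|^2,\qquad\|K\Psi\|^2=2\|K\Phi\|^2,\qquad(\Phi,K\Phi)=0 .$$
The last relation gives
$$\|\nabla\Phi\|^2=\|K\Phi\|^2-\tfrac{d(d-2)}4\|\Phi\|^2,\qquad\|\mathcal D\Phi\|^2=\|K\Phi\|^2+\tfrac{d^2}4\|\Phi\|^2 .$$
Hence, by (21),
$$\|\Lambda\Psi\|^2+d\,(\Psi,\Lambda\Psi)=\|K\Psi\|^2-\tfrac{d^2}4\|\Psi\|^2=\tfrac{2d}{d-1}\Big(\|\nabla\Phi\|^2-\tfrac1d\|\mathcal D\Phi\|^2\Big)\lesssim\delta d .$$
Since $(\Psi,\Lambda\Psi)\ge0$, the left side dominates both $\|\nabla\Psi\|^2$ and $\|\mathcal D\Psi\|^2=\|\Lambda\Psi\|^2$. So
$$\|\nabla\Psi\|^2+\|\mathcal D\Psi\|^2\lesssim\delta d. \tag{22}$$

Next,
$$\mathcal D\Phi=(K+\tfrac d2)\Phi=\tfrac d2\Psi+\tfrac12(1-\Gamma(y))\Lambda\Psi .$$
With (21) and (22) this gives $\|\Psi-\Gamma(y+in)\Phi\|^2\lesssim\delta/d$. Since $\Gamma(y+in)^2=0$ and $\|\Gamma(y+in)\|\le2$,
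$$\|\Gamma(y+in)\Psi\|^2\lesssim\delta/d. \tag{23}$$

### Step 5. Conclusion

We have $\|\Psi\|^2\ge\frac12$. By (22) and (23), Proposition 7 applies to $\Psi/\|\Psi\|$ with $\varepsilon\lesssim\sqrt\delta$, provided $\delta_0$ is small. Hence $d$ is odd and $\|n-Jy\|^2\lesssim\delta$ for a skew orthogonal $J$.

A direct computation gives $(A_J)_j=\frac d2\,\partial_jy\cdot Jy$. Therefore, by (19),
$$\int|F(A)-F(A_J)|^2\,dx=\mathcal E_d\,\|\rho^{d/2}n-Jy\|^2\lesssim\delta\,\mathcal E_d .$$
Undoing the translation and dilation proves (15).

For even $d$ we have shown that $\int|A|^d>(1+\delta_0)\mathcal E_d$. This is part (a). Its second form follows from $(1+c)^{2/d}\ge1+c/d$ for $0<c\le1$.

For odd $d$, (15) proves (b) when $\int|A|^d\le(1+\delta_0)\mathcal E_d$. Otherwise every $A_*\in\mathcal M_d$ satisfies
$$\int|F(A)-F(A_*)|^2\le4\int|A|^d\le\frac{4(1+\delta_0)}{\delta_0}\Big(\int|A|^d-\mathcal E_d\Big).\qquad∎$$

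**Optimality of (b).** Fix $A_0\in\mathcal M_d$ and a real $0\ne f\in C_c^\infty(\mathbb R^d)$. By gauge invariance, $A_s=A_0+s\nabla f$ supports a zero mode. The function $I(s)=\int|A_s|^d$ is $C^2$, with $I'(0)=0$ by minimality and $I''(0)>0$.

The same minimality gives $\int|A_*|^{d-2}A_*\cdot\nabla f=0$ for every $A_*\in\mathcal M_d$. So for $|s|\le1$, Hölder's inequality gives
$$|I'(s)|=d\,\Big|\int\big(|A_s|^{d-2}A_s-|A_*|^{d-2}A_*\big)\cdot\nabla f\Big|\le C_{d,f}\|F(A_s)-F(A_*)\|_2 .$$
As $s\to0$, the distance to $\mathcal M_d$ is thus at least a multiple of $|s|$, while the deficit is $O(s^2)$. So the square of the distance cannot be replaced by a smaller power. Letting $s\to\infty$ shows that no constant larger than $1$ works in any dimension.

## 5. Proof of Theorem 2

As in [LY], we choose the spinor first and then solve for $A$.

Let $d=2m$. Let $I$ be the complex structure with $Ie_{2l-1}=e_{2l}$. Choose a unit $\kappa\in\mathbb C^N$ with $\gamma_{2l-1}\gamma_{2l}\kappa=i\kappa$ for all $l$. It exists because these matrices commute and square to $-1$, and applying $\gamma_{2l}$ to a joint eigenvector changes only the $l$-th eigenvalue. Then
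$$\gamma(I\xi)\kappa=i\gamma(\xi)\kappa\qquad(\xi\in\mathbb R^d). \tag{24}$$

Choose real numbers $\sigma_1,\dots,\sigma_m$ with sum zero, as follows.

* If $m$ is even, take half of them equal to $1$ and half equal to $-1$.
* If $m=2p+1$, take $p$ of them equal to $\sqrt{(p+1)/p}$ and $p+1$ of them equal to $-\sqrt{p/(p+1)}$.

Let $L$ act as $\sigma_lI$ on the $l$-th coordinate plane. Then $Lx\perp x$ and $D(\gamma(Lx)\kappa)=2i\sum_l\sigma_l\,\kappa=0$.

Put $r=|x|$ and $\alpha=d/(d-1)$, and define
$$v=r^\alpha x+Lx,\qquad\tilde v=x-r^\alpha Lx,\qquad\psi=(1+r^{2\alpha})^{-d/2}\gamma(v)\kappa .$$
This spinor is locally Lipschitz and is $O(r^{1-d})$ at infinity, so it lies in $L^2$. We have $D(\gamma(v)\kappa)=(d+\alpha)r^\alpha\kappa$ and $d+\alpha=d\alpha$. It follows that
$$D\psi=\frac{d\alpha\,r^{\alpha-1}}{(1+r^{2\alpha})^{d/2+1}}\,\gamma(x/r)\gamma(\tilde v)\kappa .$$

For $x\ne0$, the vectors $x/r,\tilde v,v$ lie in one plane. So their Clifford product is again a real vector: $\gamma(x/r)\gamma(\tilde v)\gamma(v)=\gamma(b)$, with $|b|=|\tilde v||v|$. Hence
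$$D\psi=\gamma(V)\psi,\qquad V=\frac{d\alpha\,r^{\alpha-1}}{1+r^{2\alpha}}\,\frac b{|v|^2}.$$

Let $O\xi=2(\xi\cdot v)v/|v|^2-\xi$. This is an orthogonal involution with $\gamma(\xi)\gamma(v)=\gamma(v)\gamma(O\xi)$. Define $A=-OIOV$. By (24),
$$i\gamma(A)\gamma(v)\kappa=-i\gamma(v)\gamma(IOV)\kappa=\gamma(v)\gamma(OV)\kappa=\gamma(V)\gamma(v)\kappa .$$
Thus (1) holds almost everywhere, and hence in distributions. With $\ell=|Lx|^2/r^2$,
$$|A|=|V|=\frac{d\alpha\,r^{\alpha-1}}{1+r^{2\alpha}}\Big(\frac{1+r^{2\alpha}\ell}{r^{2\alpha}+\ell}\Big)^{1/2}.$$

Put $h=\frac{\ell-1}{\ell+1}$ and $t=\frac{r^{2\alpha}-1}{r^{2\alpha}+1}$. Take $r^\alpha$ as the new radial variable and project stereographically. This gives
$$\int|A|^d\,dx=\alpha^{d-1}\mathcal E_d\,\vartheta_d,\qquad\vartheta_d=\mathbb E\Big(\frac{1+ht}{1-ht}\Big)^m .$$
Here $t$ is a coordinate function on $\mathbb S^d$. It is symmetrically distributed, $\mathbb Et^2=1/(d+1)$, and it is independent of $h$, which depends only on $x/r$.

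If $m$ is even, then $h=0$ and $\vartheta_d=1$.

If $m\ge3$ is odd, then $|h|\le1/m\le1/3$. Since $s^{-1}\log\frac{1+s}{1-s}$ increases on $(0,1)$, we get $|m\log\frac{1+ht}{1-ht}|\le|t|\log8$. By symmetry in $t$,
$$\vartheta_d\le\mathbb E\cosh(t\log8)\le1+(\cosh\log8-1)\,\mathbb Et^2=1+\frac{49}{16(d+1)}.\qquad∎$$

## 6. Proof of Theorem 3

We return to $\mathbb R^d$ and the notation of Section 2. For even $d$, the involution $i^{d/2}\gamma_1\cdots\gamma_d$ anticommutes with every $\gamma_j$. So both chiral components of $\psi$ solve (1), and we may assume that $\psi$ is chiral.

Suppose that, for some $\nu\in(0,1)$,
$$\frac d{d-1}\int u^2|P|^2\ge\nu\int|A|^2u^2. \tag{25}$$
Then (7), Hölder's inequality and Sobolev's inequality give $(1-\nu)\|A\|_d^2\ge\frac d{d-2}S_d$. It therefore suffices to prove (25) with $\nu=(d-1)^{-2}$ for $d=4,6$, and with $\nu=1/(35d^{5/2})$ for $d\ge8$.

### 6.1 Dimensions 4 and 6

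In these dimensions every nonzero chiral spinor is pure [LM, Ch. IV, §9]. That is, it satisfies (24) for some orthogonal complex structure. Hence at each point $i\gamma(A)\phi=\gamma(V)\phi$ for a real vector $V$ with $|V|=|A|$.

Choose an orthonormal basis with $V=|A|e_1$. By (6),
$$|A|=\sum_j\operatorname{Re}\langle\gamma_1\phi,\gamma_j\zeta_j\rangle,$$
and the term $j=1$ vanishes. Thus $|\zeta|^2\ge|A|^2/(d-1)$, and so $|P|^2\ge|A|^2/(d(d-1))$. This proves (25).

### 6.2 Even dimensions $d\ge8$

Chiral spinors need no longer be pure, so we use a second integral identity. It is built from the operator $B=\sum_j\gamma_j\otimes\gamma_j$, which underlies Cartan's quadratic equations for pure spinors.

Let $\Pi$ be the orthogonal projection onto $\ker B$. Both $B$ and $\Pi$ commute with the exchange of the two factors. They also commute with $X\otimes1+1\otimes X$ for every $X=\gamma(x)\gamma(x')$. For $0\neq\xi\in\mathbb C^N$ put
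$$G(\xi)=|\Pi(\xi\otimes\xi)|^2/|\xi|^4,$$
and let $W=\phi\otimes\phi$ and $p=G(\phi)\le1$.

**A lower bound for $p$.** The $\gamma_j\otimes\gamma_j$ are commuting Hermitian involutions, so
$$\Pi=\frac1{2\pi}\int_0^{2\pi}\prod_j(\cos s+i\sin s\ \gamma_j\otimes\gamma_j)\,ds .$$
Expand the product over subsets $S\subset\{1,\dots,d\}$, and write $\gamma_S$ for the ordered product. Only even $|S|$ contribute, and
$$p=\sum_{|S|\text{ even}}\langle\phi,i^{|S|/2}\gamma_S\phi\rangle^2\ \frac1{2\pi}\int_0^{2\pi}\cos^{d-|S|}s\,\sin^{|S|}s\,ds .$$
Each term is nonnegative, since $i^{|S|/2}\gamma_S$ is Hermitian and $d$ is even. Keeping the empty set and the full set, and using chirality, we get
$$p\ge2\cdot2^{-d}\binom d{d/2}\ge\sqrt{2/d}. \tag{26}$$

**The identity.** Let $G'$ and $G''$ be the real derivatives of $G$ at $\phi$. We claim that
$$\int u^2\sum_jG''(\zeta_j,v_j-\zeta_j)=0. \tag{27}$$

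For every $\chi\in\dot H^1$ we have $\int\sum_j\langle\partial_j\chi,\gamma_jD\psi-\partial_j\psi\rangle=0$. We apply this with $\chi=u^2(\nabla G)(\psi)$. To justify it, multiply $\chi$ by a smooth cutoff in $|\psi|/\epsilon$ that vanishes near $0$. The result is a smooth Lipschitz function of $\psi$, so it lies in $\dot H^1$. The integrands are bounded by $C_du^2|\nabla\psi|^2/|\psi|^2$ uniformly in $\epsilon$, so Lemma 4 allows $\epsilon\to0$.

By (5), the real part of the resulting integrand is $u^2$ times
$$\sum_jG''(\zeta_j+Y_j\phi,\ v_j-\zeta_j-Y_j\phi)+2(d-2)\sum_jk_j\,G'(v_j-\zeta_j-Y_j\phi). \tag{28}$$
The function $G$ is invariant under positive scalars and under $\mathrm{Spin}(d)$, and $Y_j$ lies in the Lie algebra of this group. Hence $G'(Y_j\phi)=0$ and $G''(\xi,Y_j\phi)=-G'(Y_j\xi)$ for all $\xi$. So the first sum in (28) equals
$$\sum_jG''(\zeta_j,v_j-\zeta_j)-G'\Big(\sum_jY_j(v_j-2\zeta_j-Y_j\phi)\Big).$$
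By (5) and (6),
$$\sum_jY_j(v_j-2\zeta_j-Y_j\phi)=(d-2)\sum_jk_j(2v_j-2\zeta_j-Y_j\phi).$$
Thus all terms with $G'$ in (28) cancel, and (27) follows.

**A pointwise estimate.** Fix a point and put $g=\Pi-p$. Then
$$\|g\|\le1,\qquad\langle W,gW\rangle=0,\qquad|gW|\le\sqrt p,\qquad Bg=-pB .$$
Define a real linear form and a symmetric real bilinear form by
$$l(\xi)=\operatorname{Re}\langle\xi\otimes\phi,gW\rangle,$$
$$H(\xi,\eta)=\operatorname{Re}\langle\xi\otimes\phi,\,g(\eta\otimes\phi+\phi\otimes\eta)\rangle+\operatorname{Re}\langle\xi\otimes\eta,gW\rangle .$$
They satisfy $|l(\xi)|\le\sqrt p\,|\xi|$ and $|H(\xi,\xi)|\le3|\xi|^2$.

Put $V_j=\operatorname{Re}\langle\phi,v_j\rangle$. From $|V|^2=\operatorname{Re}\langle\phi,i\gamma(V)\gamma(A)\phi\rangle$ we get $|V|\le|A|$. From (6) we get $V_j=-d\operatorname{Re}\langle\phi,P_j\rangle$, so $|V|\le d\,|P|$.

Differentiate $G(\xi)-p=|\xi|^{-4}\langle\xi\otimes\xi,g(\xi\otimes\xi)\rangle$ twice at $\phi$. Using $\operatorname{Re}\langle\phi,\zeta_j\rangle=0$ and $\zeta_j=v_j/d+P_j$, we find
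$$\tfrac14G''(\zeta_j,v_j-\zeta_j)=\tfrac{d-1}{d^2}H(v_j,v_j)+\tfrac{d-2}dH(P_j,v_j)-H(P_j,P_j)-\tfrac4dV_j\,l(v_j)-4V_j\,l(P_j). \tag{29}$$

Write $\mathsf a=\gamma(A)\otimes1$ and $\mathsf b=1\otimes\gamma(A)$, so that $B\mathsf b+\mathsf bB=2\mathsf a$. The commutation property of $\Pi$, with $X=\gamma_j\gamma(A)$, gives
$$H(\xi,v_j)=\operatorname{Re}\big\langle\xi\otimes\phi,\ i\big((\gamma_j\otimes1)\mathsf a+1\otimes[\gamma_j,\gamma(A)]\big)gW\big\rangle. \tag{30}$$
We now estimate three sums.

1. Take $\xi=v_j$ in (30). Since $\langle W,gW\rangle=0$,
$$\sum_jH(v_j,v_j)=\operatorname{Re}\langle W,\mathsf a(B\mathsf b-\mathsf bB)gW\rangle=2p\operatorname{Re}\langle W,\mathsf a\mathsf bBW\rangle=2p(|A|^2-|V|^2).$$
The last step uses $\langle\phi,\gamma(A)\gamma_j\phi\rangle=A_j+iV_j$.

2. Take $\xi=P_j$ in (30). The first term drops out of the sum because $\sum\gamma_jP_j=0$. By (4), the map $z\mapsto[\gamma(z),\gamma(A)]\phi$ has norm at most $2\sqrt2|A|$. Hence
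$$\Big|\sum_jH(P_j,v_j)\Big|\le\Big|\sum_jP_j\otimes[\gamma_j,\gamma(A)]\phi\Big|\,|gW|\le2\sqrt{2p}\,|A||P| .$$

3. Let $X=i\gamma(V)\gamma(A)$ and $\Sigma=\frac12(X\otimes1+1\otimes X)$. Then $\Sigma$ commutes with $\Pi$ and $\|\Sigma\|\le|V||A|$. So
$$\sum_jV_j\,l(v_j)=\operatorname{Re}\langle\Sigma\Pi W,\Pi W\rangle-p|V|^2\le p|V||A|-p|V|^2\le d\sqrt p\,|A||P|-p|V|^2 .$$

Insert these into (29) and sum over $j$. The total coefficient of $p|V|^2$ is $\frac4d-\frac{2(d-1)}{d^2}>0$, so that term may be dropped. Also $2\sqrt2+4+4<11$, and $\frac{2(d-1)}{d^2}\ge\frac7{4d}$ for $d\ge8$. We obtain
$$\tfrac14\sum_jG''(\zeta_j,v_j-\zeta_j)\ge\frac7{4d}\,p|A|^2-11\sqrt p\,|A||P|-3|P|^2 .$$

**Conclusion.** Put $\mathcal X^2=\int p|A|^2u^2$ and $\mathcal Y^2=\int u^2|P|^2$. By (27) and the Cauchy–Schwarz inequality,
$$\frac7{4d}\mathcal X^2\le11\mathcal X\mathcal Y+3\mathcal Y^2 .$$
Since $\frac{11}7+\frac3{49d}<\frac74$, this forces $\mathcal Y\ge\mathcal X/(7d)$. By (26),
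$$\int u^2|P|^2\ge\frac{\sqrt2}{49\,d^{5/2}}\int|A|^2u^2\ge\frac1{35\,d^{5/2}}\int|A|^2u^2 .$$
This proves (25), and with it Theorem 3. ∎
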